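\documentclass{amsart}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage{amsthm}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[subsection]{Remark}
\newtheorem{example}[subsection]{Example}
\newtheorem{definition}[subsection]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\pH}{{}^{\mathrm{p}}\!H}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\lev}{lev}
\DeclareMathOperator{\IC}{IC}
\DeclareMathOperator{\End}{End}
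\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}

\title[Howe duality for $\U_n(q)$]{Howe duality for the finite unitary groups in cross characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a one-to-one Howe correspondence for the dual pair $(\U_n(q),\U_m(q))$, for all $m\le n$ and in every characteristic not dividing $q$. It matches the simple modules of level $m$ for $\U_n(q)$ with the simple modules of level at least $2m-n$ for $\U_m(q)$. It comes from an isomorphism of $\ell$-adic orders and preserves decomposition numbers. This extends to Brauer characters the parametrisation of ordinary characters by level due to Guralnick, Larsen and Tiep.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A basic goal in the representation theory of a finite classical group is to describe its simple modules in terms of those of smaller groups. In characteristic zero, Howe's theory of dual pairs provides such a description. One restricts a Weil representation \cite{Ger} to a pair of commuting classical groups and asks which characters occur together; see Adams and Moy \cite{AM} and Aubert, Michel and Rouquier \cite{AMR}. Over a finite field this relation is not a bijection. Gurevich and Howe \cite{GH} extracted an injective map from it when one group is small compared with the other, the so-called stable range. For the linear and unitary groups, Guralnick, Larsen and Tiep \cite{GLT} treated the whole range. Say that an irreducible character has \emph{level} $m$ (their \emph{true level}) if it first appears in the $m$-th power of the Weil character. They showed that the characters of $\U_n(q)$ of level $m$ are in bijection with the characters of $\U_m(q)$ of level at least $2m-n$.

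When the characteristic $\ell$ divides the order of the group but not $q$, the Weil representation need be neither semisimple nor projective, and the character theory behind these results no longer applies. The problem is to find a Howe correspondence which survives reduction modulo $\ell$. For $\GL_n(q)$ the model is James's row removal theorem for decomposition numbers \cite{Jam}, which rests on the $q$-Schur algebra. For the unitary groups, the modules of level one were studied by Hiss and Malle \cite{HM} and by Guralnick, Magaard, Saxl and Tiep \cite{GMST}.

In this paper we solve the problem for the unitary groups, with no restriction on $q$, on $\ell\nmid q$, or on $m\le n$. Define the level of a simple module using composition factors of tensor powers of the Weil representation. To a simple $\U_n(q)$-module $\pi$ of level $m$ we attach a simple $\U_m(q)$-module $\theta(\pi)$. It is characterised by the fact that the Weil representation of the pair carries the projective cover of $\pi$ to the projective cover of $\theta(\pi)$. We show that $\theta$ is a bijection onto the simple modules of level at least $2m-n$, and that
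$$d_{\chi,\pi}=d_{\theta(\chi),\theta(\pi)}$$
whenever the ordinary character $\chi$ and the modular simple module $\pi$ have the same level. Behind these equalities lies an isomorphism between idempotent truncations of $\ell$-adic orders attached to the two groups. As applications we obtain the constituents of top level in restrictions and tensor products.

The proof uses the map $x\mapsto x\,(x^{(q)})^{T}$ on $n\times m$ matrices over $\overline{\F}_q$. Its entries are Frobenius-twisted invariants of $\U_m(q)$, and it makes each $\U_m(q)$-module into a local system on an orbit in the space of $n\times n$ matrices. Thus the modules for all of the groups $\U_m(q)$ with $m\le n$ become perverse sheaves on a single vector space. We show that $\theta$ is the Fourier transform on that space. The idea of comparing decomposition numbers by a Fourier transform is taken from Juteau's modular Springer correspondence \cite{Jut}, which follows Brylinski \cite{Bry}. The cohomological model of the Weil representation is that of Imai and Tsushima \cite{IT}.

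Section~\ref{sec:prelim} fixes notation and recalls the facts about sheaves that we need. Section~\ref{sec:weil} constructs the Weil representations. In Section~\ref{sec:forms} we study the orbits on matrices and the exponential sums attached to them. Section~\ref{sec:levels} identifies the level with the support of a Fourier transform and defines $\theta$. In Section~\ref{sec:class} we find the image of $\theta$. Section~\ref{sec:orders} completes the proof of the main result (Theorem~\ref{main}) and gives the applications.

\section{Preliminaries}\label{sec:prelim}

Let $q$ be a power of a prime $p$ and let $k=\overline{\F}_q$. For a matrix $x$ over $k$, let $x^{(q)}$ be the matrix of $q$-th powers of its entries and put $x^\dagger:=(x^{(q)})^T$. Then $(xy)^\dagger=y^\dagger x^\dagger$ and $x^{\dagger\dagger}=x^{(q^2)}$. The operation $\dagger$ is bijective, and we write $\ddagger$ for its inverse. The finite unitary group is
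$$\U_n=\U_n(q):=\{g\in\GL_n(k)\mid gg^\dagger=1\},$$
with $\U_0$ the trivial group. By the Lang--Steinberg theorem, every invertible matrix has the form $gg^\dagger$. We fix $n$ and write $G=\U_n$. When $m\le n$ is understood we write $H=\U_m$.

Fix a prime $\ell\ne p$. Let $K$ be a finite extension of $\mathbb{Q}_\ell$ containing the roots of unity of order $p|G|$, with ring of integers $\OO$ and residue field $\F$. \emph{Throughout, $\Lambda$ denotes either $K$ or $\F$.} For $\Lambda=\F$, ``character'' means Brauer character and ``regular'' means of order prime to $\ell$. For $\Lambda=K$, characters are ordinary and every element is regular. All modules are finitely generated.

For each simple $\Lambda G$-module $\pi$, choose a primitive idempotent $e_\pi$ with $e_\pi\pi\neq0$, so that these idempotents are pairwise orthogonal. For $\Lambda=\F$ we choose them in $\OO G$. Then $\dim e_\pi M$ is the composition multiplicity $[M:\pi]$. The corresponding idempotents for $H$ are denoted by $f_\sigma$. For a simple $KG$-module $\chi$ and a simple $\F G$-module $\pi$, the decomposition number is $d_{\chi,\pi}=\dim e_\pi\chi$.

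Varieties are over $k$, cohomology is \'etale, and Tate twists are omitted. Choose a non-trivial character $\psi:\F_{q^2}\to\OO^\times$ which is trivial on $\F_q$. Let $\LL$ be the Artin--Schreier sheaf on $\A^1$ with trace function $\psi$. For a regular function $\varphi$ on a variety, write $\LL(\varphi)=\varphi^*\LL$, with coefficients in $\OO$ or $\Lambda$ according to context. We use the following facts; see \cite[Sommes trig., \S\S2--3]{Del}.
\begin{itemize}
\item[(E1)] For $c\in k^\times$, $H^*_c(\A^1,\LL(ct))=0$. Since $t\mapsto t^q$ is a universal homeomorphism, $H^*_c(\A^1,\LL(ct^q))=0$ as well.
\item[(E2)] $H^i_c(\A^1,\LL(t^{q+1}))$ is zero for $i\ne1$ and is free of rank $q$ for $i=1$. Over $K$, the eigenvalues of the Frobenius of $\F_{q^2}$ have absolute value $q$.
\end{itemize}

For perverse sheaves we refer to \cite{BBD} and, for coefficients in $\F$, to \cite{Jut}. Suppose that a connected group acts on a variety. The equivariant perverse $\Lambda$-sheaves form a full subcategory of all perverse sheaves, closed under subquotients. On a single orbit they are the shifted equivariant local systems, and these are equivalent to the modules for the component group of a stabiliser. If there are finitely many orbits, the simple objects are the intermediate extensions of the simple equivariant local systems on the orbits. An \emph{equivariant complex} is an object of the bounded constructible equivariant derived category.

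\begin{theorem}[{\cite[\S2.1]{KL}, see also \cite{Jut}}]\label{fourier}
Let $X$ be a vector space of dimension $d$ with dual $X^*$. The Fourier transform
$$\FF\mapsto\widehat{\FF}:=R\,\mathrm{pr}_{2!}\bigl(\mathrm{pr}_1^*\FF\otimes\LL(\langle\ ,\ \rangle)\bigr)[d]$$
is an equivalence from the perverse $\Lambda$-sheaves on $X$ to those on $X^*$. If a connected group acts linearly on $X$, and contragrediently on $X^*$, it restricts to an equivalence on equivariant perverse sheaves.
\end{theorem}

\section{Weil Representations}\label{sec:weil}

Let $Y_m$ be the space of $n\times m$ matrices over $k$. The function
$$\tr(xx^\dagger)=\sum_{i,j}x_{ij}^{q+1}$$
is invariant under left multiplication by $\U_n$ and right multiplication by $\U_m$. Hence
$$\Omega_{n,m}:=H^{nm}_c\bigl(Y_m,\LL(\tr(xx^\dagger))\bigr)$$
is a $(\U_n,\U_m)$-bimodule. We add a superscript to indicate the coefficients when necessary. By (E2) and the K\"unneth formula, the cohomology in all other degrees vanishes, $\Omega^\OO_{n,m}$ is free of rank $q^{nm}$, and $\Omega^\Lambda_{n,m}=\Omega^\OO_{n,m}\otimes\Lambda$. As a left module, $\Omega_{n,m}$ is the $m$-th tensor power of $\Omega_{n,1}$.

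Let $\omega_{n,m}(g,h)$ be the trace of $v\mapsto gvh^{-1}$ on $\Omega^K_{n,m}$. The next lemma identifies $\Omega^K_{n,m}$ with the Weil representation of \cite{Ger}. This identification is due to Imai and Tsushima \cite{IT}; we include a short proof.

\begin{lemma}\label{character}
$\omega_{n,m}(g,h)=(-1)^{nm}(-q)^{d(g,h)}$, where $d(g,h)=\dim\{x\in Y_m\mid gx=xh\}$.
\end{lemma}

\begin{proof}
The map $x\mapsto gxh^{-1}$ is an element of $\U_{nm}$, so we may assume that $m=1$ and $h=1$. Let $\mathrm{Fr}$ be the Frobenius of $\F_{q^2}$. Since $\psi$ is trivial on $\F_q$, the trace of $\mathrm{Fr}$ on $H^1_c(\A^1,\LL(t^{q+1}))$ is $-q^2$. By (E2), all $q$ eigenvalues must equal $-q$. Therefore the only eigenvalue of $\mathrm{Fr}$ on $\Omega^K_{n,1}$ is $(-q)^n$. As $g$ commutes with $\mathrm{Fr}$, the trace formula for the Frobenius map $x\mapsto g^{-1}x^{(q^2)}$ gives
$$(-1)^n(-q)^n\,\omega_{n,1}(g,1)=\sum_{x^{(q^2)}=gx}\psi(x^\dagger x).$$
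Using Lang's theorem, choose $\gamma\in\GL_n(k)$ with $\gamma^{(q^2)}=g\gamma$. The sum runs over $x=\gamma y$ with $y\in\F_{q^2}^n$. The matrix $C=\gamma^\dagger\gamma$ has entries in $\F_{q^2}$ and satisfies $C^\dagger=\gamma^\dagger g\gamma$. Write $\psi(t)=\psi_0(\delta(t-t^q))$, where $\delta^q=-\delta\neq0$ and $\psi_0$ is a non-trivial character of $\F_q$. Then
$$\psi(x^\dagger x)=\psi_0(y^\dagger Dy),\qquad D=\delta(C-C^\dagger)=\delta\gamma^\dagger(1-g)\gamma.$$
The matrix $D$ is hermitian of rank $r=n-d(g,1)$. Diagonalising $D$ and using $\sum_{t\in\F_{q^2}}\psi_0(t^{q+1})=-q$, we find that the sum is $(-q)^{2n-r}$.
\end{proof}

\begin{definition}
The \emph{level} of a simple $\Lambda\U_n$-module $\pi$, written $\lev(\pi)$, is the least $m\ge0$ such that $\pi$ is a composition factor of $\Omega^\Lambda_{n,m}$.
\end{definition}

Theorem~\ref{support} will show that the level exists and is at most $n$. If a simple $KG$-module has level $m$, then the composition factors of its reduction modulo $\ell$ have level at most $m$.

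\section{Twisted Forms}\label{sec:forms}

Let $X_m$ be the space of $m\times m$ matrices and put $X=X_n$. The group $\GL_n$ acts linearly on $X$ by $g\cdot A=gAg^\dagger$. After transposition, the orbits are the isomorphism classes of the $q$-bic forms studied by Cheng. By \cite[Theorem A]{Che}, each orbit contains the direct sum of an identity matrix and some nilpotent Jordan blocks. We use only the consequence that there are finitely many orbits.

For a square matrix $A$, let $S(A)$ be the sum of the column spaces of $A$ and $A^\ddagger$. We call $\dim S(A)$ the \emph{width} of $A$. It is the rank of the block matrix $(A^{(q)}\mid A^T)$, so the set $X_{\le m}\subseteq X$ of matrices of width at most $m$ is closed. Since $(xAx^\dagger)^\ddagger=xA^\ddagger x^\ddagger$, we have
\begin{equation}\label{span}
S(xAx^\dagger)\subseteq x\,S(A),\quad\text{with equality if $x$ is injective.}
\end{equation}
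In particular the width is constant on orbits. Moving $S(A)$ to the span of the first $m$ basis vectors, we see that an orbit of width $m$ contains a matrix $A\oplus0$ with $A\in X_m$ of width $m$. For any $A\in X_m$, define the $\GL_n$-equivariant map
$$\mu_A:Y_m\to X,\qquad x\mapsto xAx^\dagger.$$

\begin{lemma}\label{orbits}
Suppose that $m\le n$ and that $A\in X_m$ has width $m$. Let $Z$ be the orbit of $A\oplus0$ and let $\Gamma=\{h\in\GL_m\mid hAh^\dagger=A\}$.

(a) $\mu_A$ maps the injective matrices onto $Z$ and the others into $X_{\le m-1}$. Its image lies in $\overline Z$.

(b) The stabiliser of $A\oplus0$ maps onto $\Gamma$ with connected kernel. The fibre of $\mu_A$ over $A\oplus0$ is $\Gamma$, with the stabiliser acting by left translation.
\end{lemma}

\begin{proof}
An injective $x$ consists of the first $m$ columns of some $g\in\GL_n$, and then $xAx^\dagger=g(A\oplus0)g^\dagger$. Together with \eqref{span} and the density of the injective matrices, this gives (a). By \eqref{span}, a point of the fibre has image $k^m\oplus0$, so it is $\binom{h}{0}$ with $h\in\Gamma$. Likewise the stabiliser consists of the invertible block upper triangular matrices whose upper left block lies in $\Gamma$.
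\end{proof}

Write $\mu_m$ for $\mu_A$ when $A=1_m$, and let $Z_m$ be the orbit of $1_m\oplus0$. In this case $\Gamma=\U_m$, so $\dim Z_m=nm$. By the Lang--Steinberg theorem, $Z_m$ is the set of matrices of rank $m$ in $X_{\le m}$. Thus $Z_m$ is open in $X_{\le m}$.

\begin{example}
For $n=2$ there are four orbits: $Z_0=\{0\}$, the surface $Z_1$, the remaining matrices of rank one, and $Z_2=\GL_2$. The third orbit has width $2$.
\end{example}

The next lemma says that a singular matrix contributes only a smaller Weil representation.

\begin{lemma}\label{reduction}
For $A\in X_m$, the cohomology $H^*_c\bigl(Y_m,\LL(\tr(xAx^\dagger))\bigr)$ is concentrated in one degree. As a $\Lambda G$-module it is isomorphic to $\Omega_{n,a}$ for some $a\le m$, and if $A$ is singular we may take $a<m$.
\end{lemma}

\begin{proof}
The proof is by induction on $m$. For $h\in\GL_m$, the substitution $x\mapsto xh$ commutes with $G$ and replaces $A$ by $hAh^\dagger$. If $A$ is invertible we may therefore assume that $A=1_m$, and we are done.

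If $A$ is singular we may assume that its last row is zero. Let $x_1,\ldots,x_m$ be the columns of $x$, let $x'=(x_1,\ldots,x_{m-1})$, and let $A'$ be the upper left block of $A$ of size $m-1$. Then
$$\tr(xAx^\dagger)=x_m^\dagger y+\tr(x'A'x'^\dagger),\qquad y=\sum_{s<m}A_{sm}x_s.$$
By (E1), the fibre of $x\mapsto x'$ over a point with $y\ne0$ has no compactly supported cohomology. Hence restriction to the closed $G$-stable subset $\{y=0\}$ is an isomorphism on $H^*_c$. On this subset the function does not involve $x_m$, and $G$ acts trivially on the one dimensional space $H^*_c(\A^n,\Lambda)$. Let $c$ be a matrix whose rows form a basis for the row vectors annihilating the column $(A_{sm})_{s<m}$, and let $b<m$ be its number of rows. The solutions of $y=0$ are the matrices $x'=zc$ with $z\in Y_b$, and the function becomes $\tr(z\,cA'c^\dagger\,z^\dagger)$. Now apply the induction hypothesis to $cA'c^\dagger\in X_b$.
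\end{proof}

Let $\PP$ be the category of $\GL_n$-equivariant perverse $\Lambda$-sheaves on $X$. The subgroup $G\subset\GL_n$ preserves the function $\tr$. So for $\FF\in\PP$ we obtain a $\Lambda G$-module
$$T(\FF):=H^0_c\bigl(X,\FF\otimes\LL(\tr)\bigr).$$

\begin{lemma}\label{T}
(a) $T$ is exact. For an equivariant complex $C$ we have $H^i_c(X,C\otimes\LL(\tr))\cong T(\pH^iC)$.

(b) Every submodule of $T(\FF)$ is $T(\FF')$ for some subobject $\FF'$ of $\FF$.

(c) If $\FF$ is simple then $T(\FF)$ is simple or zero. For each simple $\Lambda G$-module $\pi$ there is a simple $\FF_\pi\in\PP$, unique up to isomorphism, with $T(\FF_\pi)\cong\pi$.
\end{lemma}

\begin{proof}
Identify $X^*$ with the $n\times n$ matrices by $\langle A,B\rangle=\tr(AB)$. The contragredient action is $B\mapsto(g^\dagger)^{-1}Bg^{-1}$. The orbit of $1_n$ is the open set of invertible matrices, and its stabiliser is $G$. Let $u$ be the inclusion of this orbit. By proper base change, the stalk of $\widehat\FF$ at $1_n$ is $R\Gamma_c(X,\FF\otimes\LL(\tr))[n^2]$. By Theorem~\ref{fourier}, $u^*\widehat\FF$ is an equivariant local system placed in degree $-n^2$. Hence $H^i_c(X,\FF\otimes\LL(\tr))=0$ for $i\ne0$, which gives (a).

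We have also shown that $T$ is the equivalence $\FF\mapsto\widehat\FF$ followed by $u^*$. Parts (b) and (c) are therefore properties of restriction to an open set. A subobject $\mathcal V$ of $u^*\widehat\FF$ is the restriction of the kernel of $\widehat\FF\to\pH^0Ru_*(u^*\widehat\FF/\mathcal V)$. The sheaf $\widehat{\FF}_\pi$ is the intermediate extension of the local system attached to $\pi$.
\end{proof}

By the projection formula and Lemma~\ref{T}(a), for $A\in X_m$,
\begin{equation}\label{push}
T\bigl(\pH^iR\mu_{A!}\Lambda\bigr)\cong H^i_c\bigl(Y_m,\LL(\tr(xAx^\dagger))\bigr).
\end{equation}
In particular $T(\pH^{nm}R\mu_{m!}\Lambda)\cong\Omega_{n,m}$, compatibly with the action of $\U_m$.

\section{Levels}\label{sec:levels}

\begin{theorem}\label{support}
Every simple $\Lambda G$-module $\pi$ has a level $m\le n$, and the support of $\FF_\pi$ is the closure of $Z_m$.
\end{theorem}

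\begin{proof}
The sheaf $\FF_\pi$ is the intermediate extension of a simple local system on some orbit $Z$. Let $m\le n$ be the width of $Z$, choose $A\oplus0\in Z$ with $A\in X_m$, and put $C=R\mu_{A!}\Lambda$. By Lemma~\ref{orbits}, $C$ is supported on $\overline Z$ and its stalk at $A\oplus0$ is $R\Gamma_c(\Gamma,\Lambda)$. The top cohomology of this stalk is the regular representation of the component group of the stabiliser. So every simple equivariant local system on $Z$ is a subquotient of a cohomology sheaf of $C|_Z$. Since $Z$ is open in $\overline Z$, it follows that $\FF_\pi$ is a composition factor of some $\pH^iC$. By \eqref{push} and Lemma~\ref{reduction}, $\pi$ is a composition factor of $\Omega_{n,a}$, where $a\le m$, and $a<m$ if $A$ is singular. Thus $j=\lev(\pi)$ exists and $j\le a$.

Conversely, $\pi$ is a composition factor of $\Omega_{n,j}\cong T(\pH^{nj}R\mu_{j!}\Lambda)$. By Lemma~\ref{T}, $\FF_\pi$ is then a composition factor of $\pH^{nj}R\mu_{j!}\Lambda$, which is supported on $X_{\le j}$. Hence $m\le j$. Therefore $j=a=m$, the matrix $A$ is invertible, and $Z=Z_m$.
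\end{proof}

Fix $m\le n$ and put $H=\U_m$. By Lemma~\ref{orbits}, the restriction of $R\mu_{m!}\Lambda$ to $Z_m$ is a local system $\EE$ whose stalk at $1_m\oplus0$ is the regular bimodule $\Lambda H$. Thus
$$N\mapsto\EE_N:=(\EE\otimes_{\Lambda H}N)[nm]$$
is an equivalence from $\Lambda H$-modules to equivariant perverse sheaves on $Z_m$. Let $\IC(N)\in\PP$ be the intermediate extension of $\EE_N$.

\begin{definition}
For a simple $\Lambda G$-module $\pi$ of level $m$, let $\theta(\pi)$ be the simple $\Lambda H$-module with $\FF_\pi\cong\IC(\theta(\pi))$.
\end{definition}

This makes sense by Theorem~\ref{support}. Since $\pi\cong T(\IC(\theta(\pi)))$, the map $\theta$ is injective. If a simple $\Lambda H$-module $\sigma$ is not in its image, then $T(\IC(\sigma))=0$, again by Theorem~\ref{support}.

Put $e=\sum_{\lev(\pi)=m}e_\pi$, and let $\PP_m$ be the full subcategory of $\PP$ consisting of the sheaves supported on $X_{\le m}$.

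\begin{theorem}\label{tensor}
(a) For $\FF\in\PP_m$ with $\FF|_{Z_m}=\EE_N$, there is an isomorphism of $e\Lambda Ge$-modules
$$e\,T(\FF)\cong e\,\Omega_{n,m}\otimes_{\Lambda H}N,$$
which is natural in $\FF$.

(b) If $\pi$ has level $m$, then $e_\pi\Omega_{n,m}\cong f_{\theta(\pi)}\Lambda H$ as right $\Lambda H$-modules.
\end{theorem}

\begin{proof}
Consider a simple object of $\PP_m$ supported on $X_{\le m}\setminus Z_m$. By Lemma~\ref{T}(c) and Theorem~\ref{support}, $T$ takes it to zero or to a simple module of level less than $m$. Hence the exact functor $eT$ kills every object of $\PP_m$ whose restriction to $Z_m$ is zero.

Define $\Phi(N)=eT(\IC(N))$. Applying $\IC$ to a short exact sequence gives a complex which is exact on $Z_m$, so $\Phi$ is exact. Let $j:Z_m\to X_{\le m}$ be the open inclusion. For $\FF$ as in (a), the natural maps
$$\FF\longleftarrow\pH^0j_!\EE_N\longrightarrow\IC(N)$$
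are isomorphisms on $Z_m$. Therefore $eT(\FF)\cong\Phi(N)$, naturally in $\FF$. Taking $\FF=\pH^{nm}R\mu_{m!}\Lambda$ gives an isomorphism of bimodules $\Phi(\Lambda H)\cong e\Omega_{n,m}$. A right exact linear functor on $\Lambda H$-modules is given by tensoring with its value on $\Lambda H$. This proves (a).

Since $\Phi$ is exact, $e\Omega_{n,m}$ is a projective right $\Lambda H$-module, and so is its summand $e_\pi\Omega_{n,m}$. For simple $\sigma$, the dimension of $e_\pi\Omega_{n,m}\otimes_{\Lambda H}\sigma\cong e_\pi T(\IC(\sigma))$ is $1$ if $\sigma=\theta(\pi)$ and $0$ otherwise. This dimension is the multiplicity of $f_\sigma\Lambda H$ as a summand, which proves (b).
\end{proof}

\section{Class Functions}\label{sec:class}

In this section we find the image of $\theta$. We use Ennola's idea of specialising Hall polynomials at $-q$; see \cite{TV}.

Let $R$ be a discrete valuation ring whose residue field has $Q$ elements, and let $M_\lambda$ be the finite $R$-module whose type is the partition $\lambda$. There are polynomials $g^\lambda_{\nu\kappa}(Q)=g^\lambda_{\kappa\nu}(Q)$ counting the submodules of $M_\lambda$ of type $\nu$ and cotype $\kappa$, and polynomials $a_\lambda(Q)$ counting the automorphisms of $M_\lambda$ \cite[Chapter II]{Mac}. Put $s_\nu^\lambda=\sum_\kappa g^\lambda_{\nu\kappa}$. Sorting the homomorphisms $M_\mu\to M_\lambda$ by the type of their image gives
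\begin{equation}\label{hom}
Q^{\sum_i\lambda'_i\mu'_i}=\sum_\nu a_\nu(Q)\,s_\nu^\lambda(Q)\,s_\nu^\mu(Q),
\end{equation}
where $\lambda'$ is the conjugate partition. This holds for all prime powers $Q$, so it is an identity of polynomials.

For $Q\in K^\times$, let $\HH(Q)$ be the $K$-algebra with basis $u_\lambda$ and structure constants $g^\lambda_{\nu\kappa}(Q)$. Sending $u_\lambda$ to the scaled Hall--Littlewood function $Q^{-n(\lambda)}P_\lambda(x;Q^{-1})$ is an isomorphism onto the ring of symmetric functions. It takes $h_i:=\sum_{|\lambda|=i}u_\lambda$ to the complete symmetric function of degree $i$; see \cite[III.3 and III.4, Example 1]{Mac}. Hence $\HH(Q)$ is the polynomial algebra $K[h_1,h_2,\ldots]$.

Let $\mathcal{C}$ be the set of orbits of $z\mapsto z^{-q}$ on the regular elements of $k^\times$. A \emph{type} is a finitely supported function $\lambda$ from $\mathcal{C}$ to partitions, and its size is $\|\lambda\|=\sum_c|c|\,|\lambda(c)|$. For types $\lambda$ and $\nu$ define
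$$a_\lambda=\prod_{c}a_{\lambda(c)}\bigl((-q)^{|c|}\bigr),\qquad s^\lambda_\nu=\prod_cs^{\lambda(c)}_{\nu(c)}\bigl((-q)^{|c|}\bigr).$$
By a theorem of Wall \cite{Wal} (see also \cite[\S2]{TV}), the Jordan form gives a bijection from the regular classes of $\U_r$ to the types of size $r$, and the centraliser of an element of type $\lambda$ has order $(-1)^ra_\lambda$.

Put $\HH=\bigotimes_{c\in\mathcal{C}}\HH((-q)^{|c|})$. This algebra has a basis $u_\lambda$ indexed by the types, and is graded by size. We identify a function $\varphi$ on the regular classes of $\U_r$ with $\sum_\lambda\varphi(\lambda)u_\lambda\in\HH_r$. Let $\eta_r\in\HH_r$ be the constant function $1$. Let $\HH'$ be the tensor product of the factors with $c\ne\{1\}$; it is a polynomial algebra. If $h_i$ denotes the generator of the factor $c=\{1\}$, then $\eta_r-h_r\in\HH'[h_1,\ldots,h_{r-1}]$. Therefore
\begin{equation}\label{poly}
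\HH=\HH'[\eta_1,\eta_2,\ldots]\quad\text{is a polynomial algebra over }\HH'.
\end{equation}

For $m\le n$, define $\Theta_{n,m}:\HH_m\to\HH_n$ by
$$\Theta_{n,m}(\varphi)(g)=\frac{1}{|\U_m|}\sum_{h\text{ regular}}\omega_{n,m}(g,h)\varphi(h).$$
Let $\BB_{n,m}\subseteq\HH_n$ be the span of the characters of the simple modules of level at most $m$, and let $\II_{n,m}=\sum_{j=0}^m\eta_{n-j}\HH_j$. Both spaces are zero for $m<0$. We use the same symbol for a module and its character.

\begin{lemma}\label{leading}
(a) For a $\Lambda\U_m$-module $N$,
$$\Theta_{n,m}(N)\equiv\sum_{\lev(\pi)=m}[N:\theta(\pi)]\,\pi\pmod{\BB_{n,m-1}}.$$

(b) For $\varphi\in\HH_m$, we have $\Theta_{n,m}(\varphi)\equiv(-1)^{nm+m}\eta_{n-m}\varphi\pmod{\II_{n,m-1}}$.

(c) $\BB_{n,m}=\II_{n,m}$.
\end{lemma}

\begin{proof}
For regular $h$, the function $g\mapsto\omega_{n,m}(g,h)$ is a linear combination of the characters of the composition factors of $\Omega_{n,m}$, so it lies in $\BB_{n,m}$. The coefficient of $\pi$ is the character of the right module $e_\pi\Omega_{n,m}$, evaluated at $h^{-1}$. If $\pi$ has level $m$, Theorem~\ref{tensor}(b) shows that this is the value at $h^{-1}$ of the character of the projective cover of $\theta(\pi)$. The orthogonality relations between projective and simple characters now give (a).

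If $g$ and $h$ have types $\lambda$ and $\mu$, then $d(g,h)=\sum_c|c|\sum_i\lambda(c)'_i\,\mu(c)'_i$. Lemma~\ref{character} and \eqref{hom} give
$$\omega_{n,m}(g,h)=(-1)^{nm}\sum_\nu a_\nu s^\lambda_\nu s^\mu_\nu.$$
By the definition of the product in $\HH$, we have $\sum_{\|\lambda\|=n}s_\nu^\lambda u_\lambda=\eta_{n-\|\nu\|}u_\nu$. Using the orders of the centralisers,
$$\Theta_{n,m}(u_\mu)=(-1)^{nm+m}\sum_\nu\frac{a_\nu}{a_\mu}\,s_\nu^\mu\,\eta_{n-\|\nu\|}u_\nu.$$
Now $s^\mu_\mu=1$, and any other $\nu$ with $s_\nu^\mu\ne0$ has size less than $m$. This proves (b).

By (a), (b) and induction on $m$, both $\BB_{n,m}$ and $\II_{n,m}$ are equal to $\sum_{j\le m}\Theta_{n,j}(\HH_j)$.
\end{proof}

\begin{theorem}\label{image}
A simple $\Lambda\U_m$-module $\sigma$ is $\theta(\pi)$ for some simple $\Lambda\U_n$-module $\pi$ of level $m$ if and only if $\lev(\sigma)\ge2m-n$.
\end{theorem}

\begin{proof}
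Let $J$ be the ideal of $\HH$ generated by the $\eta_i$ with $i>n-m$. Then
$$J\cap\HH_n=\II_{n,m-1}\quad\text{and}\quad J\cap\HH_m=\II_{m,2m-n-1}.$$
By Lemma~\ref{leading}(a), $\sigma$ lies outside the image of $\theta$ if and only if $\Theta_{n,m}(\sigma)\in\BB_{n,m-1}$. By parts (b) and (c), this happens if and only if $\eta_{n-m}\sigma\in J$. By \eqref{poly}, $\HH/J$ is a domain in which $\eta_{n-m}\neq0$. So the condition is $\sigma\in\II_{m,2m-n-1}$. Applying Lemma~\ref{leading}(c) to the group $\U_m$, this becomes $\sigma\in\BB_{m,2m-n-1}$. Since the simple characters are linearly independent, this means that $\lev(\sigma)<2m-n$.
\end{proof}

\section{Decomposition Numbers}\label{sec:orders}

We now compare the two coefficient fields. Fix $m\le n$, with $G=\U_n(q)$ and $H=\U_m(q)$. Define
$$e=\sum_{\lev(\pi)=m}e_\pi\in\OO G,\qquad f=\sum_{\lev(\sigma)\ge2m-n}f_\sigma\in\OO H,$$
where $\pi$ and $\sigma$ run over simple modules over $\F$. Let $\varepsilon\in KG$ be the sum of the primitive central idempotents of the ordinary characters of level $m$.

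\begin{theorem}\label{main}
Let $q$ be any prime power, let $\ell$ be any prime not dividing $q$, and let $0\le m\le n$.

(a) For $\Lambda=K$ and for $\Lambda=\F$, the map $\theta$ is a bijection from the simple $\Lambda G$-modules of level $m$ to the simple $\Lambda H$-modules of level at least $2m-n$. It is characterised by $e_\pi\Omega^\Lambda_{n,m}\cong f_{\theta(\pi)}\Lambda H$.

(b) If a simple $KG$-module $\chi$ and a simple $\F G$-module $\pi$ both have level $m$, then $d_{\chi,\pi}=d_{\theta(\chi),\theta(\pi)}$.

(c) We have $e\,\Omega^\OO_{n,m}\cong f\OO H$ as right $\OO H$-modules, and the left action of $e\OO Ge$ induces an isomorphism of $\OO$-algebras
$$\varepsilon\,e\OO Ge\cong f\OO Hf.$$
\end{theorem}

\begin{proof}
Part (a) follows from the injectivity of $\theta$ and Theorems~\ref{tensor}(b) and \ref{image}.

Let $\pi$ be a simple $\F G$-module of level $m$. The lattice $e_\pi\Omega^\OO_{n,m}$ has projective reduction $f_{\theta(\pi)}\F H$. Hence
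\begin{equation}\label{lift}
e_\pi\Omega^\OO_{n,m}\cong f_{\theta(\pi)}\OO H.
\end{equation}
We extend scalars to $K$ and decompose both sides. The simple $KG$-modules in $\Omega^K_{n,m}$ have level at most $m$, and $e_\pi$ kills those of level less than $m$. If $\chi$ has level $m$, part (a) for $\Lambda=K$ shows that the $\chi$-isotypic component is the bimodule $\chi\otimes\theta(\chi)^*$. Therefore
$$\bigoplus_{\lev(\chi)=m}\bigl(\theta(\chi)^*\bigr)^{\oplus d_{\chi,\pi}}\cong\bigoplus_\alpha(\alpha^*)^{\oplus d_{\alpha,\theta(\pi)}},$$
where $\alpha$ runs over the simple $KH$-modules. Since $\theta$ is injective, this proves (b).

Summing \eqref{lift} over $\pi$ and using (a), we may identify $e\Omega^\OO_{n,m}$ with $f\OO H$. The left action gives a homomorphism
$$\rho:e\OO Ge\to\End_{\OO H}(f\OO H)=f\OO Hf.$$
An element of $e\OO Ge$ kills all simple $KG$-modules of level less than $m$. It therefore lies in the kernel of $\rho$ exactly when it kills those of level $m$, that is, when it is annihilated by $\varepsilon$. It remains to prove that $\rho$ is surjective. By Nakayama's lemma, we may do this over $\F$.

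Take $\Lambda=\F$, $N=\F Hf$ and $\FF=\IC(N)$. By Theorem~\ref{tensor}(a),
$$eT(\FF)\cong f\F H\otimes_{\F H}N=f\F Hf,$$
with $e\F Ge$ acting by left multiplication through $\rho$. Let $S$ be the image of $e\F Ge$ in $f\F Hf$. It is an $e\F Ge$-submodule of $eT(\FF)$, so $S=e(\F G\cdot S)$, where $\F G\cdot S$ is the submodule of $T(\FF)$ that it generates. By Lemma~\ref{T}(b), $S=eT(\FF')$ for a subobject $\FF'$ of $\FF$. Then $\FF'\in\PP_m$, and $\FF'|_{Z_m}=\EE_{N'}$ for a submodule $N'$ of $N$. The naturality in Theorem~\ref{tensor}(a) gives $S=fN'$. Thus $S$ is a left ideal of $f\F Hf$. It contains the identity $f=\rho(e)$, so $S=f\F Hf$. This proves (c).
\end{proof}

\begin{example}
Take $n=2$ and $m=1$, and write $q+1=\ell^ar$ with $a>0$ and $\ell\nmid r$. The ordinary characters of level one are the Steinberg character, which corresponds to the trivial character of $\U_1$, and $q$ characters of degree $q-1$. There are $r$ simple $\F\U_2$-modules of level one. Let $\pi$ be the one with $\theta(\pi)$ trivial. Among the characters of level one, $\pi$ occurs once in each of the $\ell^a$ that correspond to characters of $\U_1$ of $\ell$-power order, and in no others. Each of the $r$ factors of the algebra in part (c) is the group algebra over $\OO$ of a cyclic group of order $\ell^a$.
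\end{example}

Repeated application of $\theta$ reduces every simple module to one of maximal level.

\begin{cor}
The simple $\Lambda\U_n$-modules are in canonical bijection with the pairs $(\kappa,\tau)$, where $\kappa$ is a partition of size at most $n$ and $\tau$ is a simple $\Lambda\U_{n-|\kappa|}$-module of level $n-|\kappa|$.
\end{cor}

\begin{proof}
Put $\pi_0=\pi$ and $n_0=n$. While $\lev(\pi_i)<n_i$, define $n_{i+1}=\lev(\pi_i)$, $\pi_{i+1}=\theta(\pi_i)$ and $\kappa_{i+1}=n_i-n_{i+1}$. Let $\tau$ be the last module obtained. The condition $\lev(\pi_i)\ge2n_i-n_{i-1}$ says that $n_i-\lev(\pi_i)\le\kappa_i$. So the result follows from Theorem~\ref{main}(a) by induction on $n$.
\end{proof}

The correspondence also computes the constituents of top level in restrictions and tensor products.

\begin{cor}
(a) Let $\pi$ and $\pi'$ be simple modules of level $m$ for $\Lambda\U_n$ and $\Lambda\U_{n-1}$ respectively. Then
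$$[\Res^{\U_n}_{\U_{n-1}}\pi:\pi']=[\theta(\pi)\otimes\Omega_{m,1}:\theta(\pi')].$$

(b) Let $\pi_1$, $\pi_2$ and $\pi$ be simple $\Lambda\U_n$-modules of levels $a$, $b$ and $a+b$. Then
$$[\pi_1\otimes\pi_2:\pi]=\bigl[\Ind_{\U_a\times\U_b}^{\U_{a+b}}\bigl(\theta(\pi_1)\boxtimes\theta(\pi_2)\bigr):\theta(\pi)\bigr].$$
\end{cor}

\begin{proof}
Lemma~\ref{character} gives
\begin{align*}
\omega_{n,m}(g\oplus1,h)&=\omega_{n-1,m}(g,h)\,\omega_{m,1}(h,1),\\
\omega_{n,a+b}(g,h_1\oplus h_2)&=\omega_{n,a}(g,h_1)\,\omega_{n,b}(g,h_2).
\end{align*}
The first identity shows that restriction takes $\BB_{n,j}$ into $\BB_{n-1,j}$ for $j<n$, and takes $\Theta_{n,m}(N)$ to $\Theta_{n-1,m}(N\otimes\Omega_{m,1})$. The second shows that the pointwise product takes $\BB_{n,i}\times\BB_{n,j}$ into $\BB_{n,i+j}$ for $i+j\le n$. With Frobenius reciprocity, it also shows that the pointwise product of $\Theta_{n,a}(N_1)$ and $\Theta_{n,b}(N_2)$ is $\Theta_{n,a+b}(\Ind(N_1\boxtimes N_2))$. By Lemma~\ref{leading}(a), a simple module $\pi$ of level $j$ is congruent to $\Theta_{n,j}(\theta(\pi))$ modulo $\BB_{n,j-1}$. Substituting, and applying Lemma~\ref{leading}(a) once more, gives both formulae.
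\end{proof}

\begin{remark}
The proof depends on a linear representation of a connected group having an open orbit with stabiliser $\U_n(q)$. We do not know of such a representation for the finite symplectic or orthogonal groups in general, and we make no claim about symplectic--orthogonal dual pairs.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AM}
J.~Adams and A.~Moy, \emph{Unipotent representations and reductive dual pairs over finite fields}, Trans. Amer. Math. Soc. \textbf{340} (1993), 309--321.

\bibitem{AMR}
A.-M. Aubert, J.~Michel, and R.~Rouquier, \emph{Correspondance de Howe pour les groupes r\'eductifs sur les corps finis}, Duke Math. J. \textbf{83} (1996), 353--397.

\bibitem{BBD}
A.~A. Beilinson, J.~Bernstein, and P.~Deligne, \emph{Faisceaux pervers}, Ast\'erisque \textbf{100} (1982), 5--171.

\bibitem{Bry}
J.-L. Brylinski, \emph{Transformations canoniques, dualit\'e projective, th\'eorie de Lefschetz, transformations de Fourier et sommes trigonom\'etriques}, Ast\'erisque \textbf{140--141} (1986), 3--134.

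\bibitem{Che}
R.~Cheng, \emph{$q$-bic forms}, arXiv:2301.09929.

\bibitem{Del}
P.~Deligne, \emph{Cohomologie \'etale (SGA $4\frac12$)}, Lecture Notes in Mathematics, vol. 569, Springer-Verlag, Berlin, 1977.

\bibitem{Ger}
P.~G\'erardin, \emph{Weil representations associated to finite fields}, J. Algebra \textbf{46} (1977), 54--101.

\bibitem{GLT}
R.~M. Guralnick, M.~Larsen, and P.~H. Tiep, \emph{Character levels and character bounds}, Forum Math. Pi \textbf{8} (2020), e2.

\bibitem{GMST}
R.~M. Guralnick, K.~Magaard, J.~Saxl, and P.~H. Tiep, \emph{Cross characteristic representations of symplectic and unitary groups}, J. Algebra \textbf{257} (2002), 291--347.

\bibitem{GH}
S.~Gurevich and R.~Howe, \emph{Rank and duality in representation theory}, Jpn. J. Math. \textbf{15} (2020), 223--309.

\bibitem{HM}
G.~Hiss and G.~Malle, \emph{Low-dimensional representations of special unitary groups}, J. Algebra \textbf{236} (2001), 745--767.

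\bibitem{IT}
N.~Imai and T.~Tsushima, \emph{Geometric construction of Heisenberg--Weil representations for finite unitary groups and Howe correspondences}, Eur. J. Math. \textbf{9} (2023).

\bibitem{Jam}
G.~James, \emph{The decomposition matrices of $\GL_n(q)$ for $n\le10$}, Proc. London Math. Soc. (3) \textbf{60} (1990), 225--265.

\bibitem{Jut}
D.~Juteau, \emph{Modular Springer correspondence, decomposition matrices and basic sets}, arXiv:1410.1471.

\bibitem{KL}
N.~M. Katz and G.~Laumon, \emph{Transformation de Fourier et majoration de sommes exponentielles}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{62} (1985), 145--202.

\bibitem{Mac}
I.~G. Macdonald, \emph{Symmetric functions and Hall polynomials}, 2nd ed., Oxford University Press, Oxford, 1995.

\bibitem{TV}
N.~Thiem and C.~R. Vinroot, \emph{On the characteristic map of finite unitary groups}, Adv. Math. \textbf{210} (2007), 707--732.

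\bibitem{Wal}
G.~E. Wall, \emph{On the conjugacy classes in the unitary, symplectic and orthogonal groups}, J. Austral. Math. Soc. \textbf{3} (1963), 1--62.

\end{thebibliography}

\end{document}
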